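# CORRUGATIONS AND STEIN DOMAINS IN COMPLEX SURFACES

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction
1. Regular Stein neighborhoods of embedded and immersed surfaces
2. Construction of special immersions
3. Construction of the Stein neighborhoods

References

## Abstract

Let $\pi\colon S\to X$ be an embedding or immersion of a closed connected real surface in a complex surface, with nonpositive Lai indices. Forstnerič proved that after a $\mathcal C^0$-small deformation the image has a basis of Stein neighborhoods which deformation retract onto it. We give a short proof which quotes neither the cancellation theorem for complex points nor an h-principle. All unwanted complex points of one sign are removed at once by an explicit formula. The resulting neighborhoods are strongly pseudoconvex, and no Levi matrix has to be computed to see this.

## Introduction

Stein manifolds are the complex manifolds which admit a proper holomorphic embedding in some $\mathbb C^N$. In dimension two they have the homotopy type of two-dimensional complexes, so one may try to obtain Stein domains in a complex surface $X$ by thickening a real surface $S\subset X$. The obstruction lies in the complex points of $S$. These are counted by an index $I$, and by two indices $I_\pm$ if $S$ is oriented. Forstnerič [F2, Theorem 1.1] showed that if the indices are nonpositive, then a $\mathcal C^0$-small isotopy of $S$ produces a surface with a regular basis of smoothly bounded Stein neighborhoods, and similarly for immersions. The purpose of this paper is to prove his theorem by a direct construction (Theorem 1.1).

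The proof in [F2] has a geometric and an analytic half; see also [F3, Chap. 10]. The geometric half rests on the cancellation theorem of Eliashberg and Harlamov [EH], for which it refers to [F1] and [N]. One joins an elliptic and a hyperbolic point by an arc, constructs holomorphic coordinates along the arc in which the surface is a graph, and applies an approximation lemma for functions with nonvanishing $\bar\partial$-derivative. This is repeated for each pair, and the surviving points are then put in a normal form. Complex points can also be removed by Gromov's h-principle for totally real embeddings [Gr, Sect. 2.4.5], as in the recent work of Slapar and Strle in higher dimensions [SS1, SS2].

We first insert the complex points that we wish to keep. All the others are enclosed in at most two discs, and each disc is made totally real by formula (2.3) below. This needs no holomorphic coordinates along arcs, no approximation lemma, no classification of complex points and no induction.

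In the analytic half of [F2], the neighborhoods are sublevel sets of a plurisubharmonic function $\rho$ whose Levi form degenerates along certain complex curves. These curves have to be located, and the exhaustion function corrected along them. We treat complex points and double points by the same equation $w^m=\bar z^2$, $m=1,2$, and replace the sets $\{\rho<\epsilon\}$ by $\{\rho<\epsilon\tau\}$, where $\tau>0$ is strongly concave near these points. Then $\rho-\epsilon\tau$ is visibly strongly plurisubharmonic for small $\epsilon>0$, which gives the Stein property and strong pseudoconvexity together.

Several ideas are taken from earlier work. The local models and the function $\rho$ are those of [F2], up to a linear change of coordinates at the double points. Strongly pseudoconvex regular neighborhoods were obtained by Slapar [Sl], whose longer computations cover all flat hyperbolic points. The closest recent work is [SS2], which concerns a four-sphere in $\mathbb C^4$. There too the model is inserted first and the rest is corrected afterwards, by the h-principle. There too $\rho$ is multiplied by a weight, whose effect is found by computing the Levi matrix. Formula (2.3) is an instance of Gromov's convex integration [Gr]; explicit corrugations, including one for totally real immersions, were given by Theillière [Th]. The retraction is obtained by Łojasiewicz's gradient argument [Lo]. Our contributions are the direct proof of Lemma 2.2 and the use of the defining function $\rho-\epsilon\tau$.

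## 1. Regular Stein neighborhoods of embedded and immersed surfaces

Throughout, $S$ is a closed connected real surface, $X$ is a complex surface with a fixed Riemannian metric, and all immersions are $\mathcal C^\infty$.

Let $\pi\colon S\to X$ be an immersion. A point $p\in S$ is *totally real* if $d\pi$ takes a real basis of $T_pS$ to a complex basis of $T_{\pi(p)}X$. Otherwise $d\pi(T_pS)$ is a complex line, and $p$ is a *complex point*. This line orients $T_pS$. On an oriented surface we call $p$ *positive* if the two orientations coincide, and *negative* if they do not.

Near a complex point the surface is a graph $w=f(z)$ in suitable holomorphic coordinates, and the nearby complex points are the zeros of $f_{\bar z}$. The *index* of an isolated complex point is the winding number of $f_{\bar z}$ around it. For example, the origin has index $-1$ on $w=\bar z^2$.

Complex lines have codimension two among real two-planes, so by Thom's transversality theorem a generic immersion has finitely many complex points. The sum of their indices is denoted by $I(\pi)$. If $S$ is oriented, $I_+(\pi)$ and $I_-(\pi)$ are the sums over the positive and over the negative points. The indices of an arbitrary immersion are those of a generic small perturbation.

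An immersion has *normal crossings* if its only self-intersections are transverse double points. By an *isotopy* we mean a smooth family of immersions with normal crossings which all have the same double points. For embeddings this is the usual notion. A homotopy $\pi_t$ is *$\delta$-small* if $\operatorname{dist}(\pi_t(p),\pi_0(p))<\delta$ for all $p$ and $t$.

**Definition** ([F2]). Open sets $\Omega_\epsilon\subset X$, $0<\epsilon<\epsilon_0$, form a *regular basis of neighborhoods* of a compact set $M$ if
$$
\Omega_\epsilon=\bigcup_{t<\epsilon}\Omega_t,\qquad \overline\Omega_\epsilon=\bigcap_{t>\epsilon}\Omega_t,\qquad M=\bigcap_{t>0}\Omega_t,
$$
and $M$ is a strong deformation retract of every $\Omega_\epsilon$.

**1.1 Theorem.** *Let $\pi\colon S\to X$ be an immersion. Assume that $S$ is oriented and $I_\pm(\pi)\le0$, or that $S$ is unorientable and $I(\pi)\le 0$. For every $\delta>0$ there is a $\delta$-small regular homotopy from $\pi$ to an immersion whose image has a regular basis of smoothly bounded, strongly pseudoconvex Stein neighborhoods. If $\pi$ is an embedding, or more generally has normal crossings, the homotopy can be chosen to be an isotopy.*

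Apart from elementary differential topology, the proof uses two classical results. The first is that *the indices are invariant under regular homotopy*. This is contained in the index formulas ([La], [We]; see also [F1])
$$
I(\pi)=\chi(S)+\chi_n(\pi),\qquad I_+(\pi)-I_-(\pi)=\langle \pi^*c_1(X),[S]\rangle ,
$$
where $\chi_n$ is the normal Euler number and the second formula is for oriented $S$. The other is Grauert's theorem [Gra]: *a complex manifold with a smooth strongly plurisubharmonic exhaustion function is Stein.*

## 2. Construction of special immersions

Let $\pi$ have normal crossings and put $M=\pi(S)$. We call $\pi$ *special* if there is a finite set $\Sigma\subset M$ such that $M\setminus\Sigma$ is an embedded totally real surface, and each point of $\Sigma$ is the center of local holomorphic coordinates in which
$$
M=\{w^m=\bar z^2\},\qquad m=1\ \text{ or }\ m=2. \tag{2.1}
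$$
For $m=1$ this is a complex point of index $-1$. For $m=2$ it is the transverse intersection of the totally real planes $w=\pm\bar z$.

**2.1 Theorem.** *An immersion with normal crossings which satisfies the hypotheses of Theorem 1.1 can be made special by an arbitrarily small isotopy.*

The main step is the following form of the cancellation theorem.

**2.2 Lemma.** *Let $\pi$ have normal crossings, and let $D\subset S$ be a smooth closed oriented disc whose image contains no double point. Suppose that the complex points in $D$ are finite in number, interior, positive for the orientation of $D$, and of total index zero. Then an arbitrarily small isotopy, supported in the interior of $D$, makes $\pi$ totally real on $D$.*

*Proof.* Let $(x,y)$ be oriented coordinates on $D$. Denote the partial derivatives of $\pi$ by $\pi_x,\pi_y$.

*A transverse complex line.* At each $p\in D$ there is a complex linear functional $\lambda$ on $T_{\pi(p)}X$ with
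$$
\lambda(\pi_y)=i,\qquad \operatorname{Re}\lambda(\pi_x)>0 .
$$
Indeed, at a totally real point both values can be prescribed. At a positive complex point $\pi_y=\kappa\pi_x$ with $\operatorname{Im}\kappa>0$, so the first condition implies the second. A solution at one point extends to nearby points, and the conditions are convex. A partition of unity therefore gives a smooth $\lambda$ over all of $D$.

Since $\lambda$ is injective on the tangent planes, its kernel is a complex line bundle transverse to the disc. Let $n$ be a nowhere vanishing section of this bundle. Then $(\pi_y,n)$ is a complex frame, so
$$
\pi_x=\mu\,\pi_y+a\,n \tag{2.2}
$$
for smooth functions $\mu,a\colon D\to\mathbb C$. The complex points are the zeros of $a$.

Near such a zero write the surface as $w=f(z)$. Evaluating $dz\wedge dw$ on $(\pi_x,\pi_y)$ in two ways gives
$$
a\cdot(dz\wedge dw)(n,\pi_y)=f_{\bar z}\cdot(dz\wedge d\bar z)(\pi_x,\pi_y).
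$$
Thus $a$ and $f_{\bar z}$ differ by a nonvanishing factor. The point is positive, so $z$ is an oriented coordinate on $D$ there, and the winding number of $a$ around the point equals its index. It follows that $a$ has winding number zero on $\partial D$, and hence has a logarithm near $\partial D$. Cutting off this logarithm and exponentiating, we get a smooth function $b\colon D\to\mathbb C\setminus\{0\}$ with $b=a$ near $\partial D$.

*The corrugation.* Define real functions $u,v$ on $D$ by
$$
a=b\,\bigl[\,1+(1+i)u+(1-i)v\,\bigr].
$$
They are supported in a compact set $K\subset\operatorname{int}D$. Fix a smooth function $h\colon\mathbb R\to\mathbb R$ of period $2$ with $h'=-1$ on $[0,1]$. For large $N$ set
$$
g=\frac bN\,\bigl[\,(1+i)\,u\,h(Nx)+(1-i)\,v\,h(Nx+1)\,\bigr]. \tag{2.3}
$$
Uniformly on $D$ we have $g=O(1/N)$, $g_y=O(1/N)$, $g_x=O(1)$, and
$$
a+g_x=b\,\bigl[\,1+(1+i)\,u\,(1+h'(Nx))+(1-i)\,v\,(1+h'(Nx+1))\,\bigr]+O(1/N).
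$$
For every $x$, at least one of the numbers $1+h'(Nx)$ and $1+h'(Nx+1)$ is zero. The last bracket therefore lies on one of the two lines $1+(1\pm i)\mathbb R$, and both lines have distance $1/\sqrt2$ from the origin. Hence, for large $N$,
$$
|a+g_x|\ge\tfrac12\min_D|b|>0 . \tag{2.4}
$$

*The isotopy.* Since $\mathbb Cn$ is transverse to the disc, the map $\Phi(p,\zeta)=\exp_{\pi(p)}(\zeta\, n(p))$ embeds a neighborhood of $D\times\{0\}$ in $D\times\mathbb C$ into $X$. For large $N$ the graphs
$$
p\mapsto\Phi(p,t\,g(p)),\qquad 0\le t\le1,
$$
are thus embeddings of $D$. They differ from $\pi$ only on $K$, and there by $O(1/N)$. The set $\pi(K)$ has positive distance from $\pi(S\setminus\operatorname{int}D)$, so extending them by $\pi$ creates no new self-intersections. We obtain an isotopy, as small as we like.

Let $\tilde\pi$ be its final map. Cover $\pi(D)$ by finitely many holomorphic charts. In these charts the chain rule gives
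$$
\tilde\pi_x=\pi_x+g_x\,n+O(1/N),\qquad \tilde\pi_y=\pi_y+O(1/N),
$$
and so, by (2.2),
$$
\det(\tilde\pi_x,\tilde\pi_y)=(a+g_x)\det(n,\pi_y)+O(1/N).
$$
By (2.4) this complex determinant has no zeros when $N$ is large. Hence $\tilde\pi$ is totally real on $D$. ∎

*Proof of Theorem 2.1.* Let $\Sigma$ consist of the double points and of $-I(\pi)$ further points of $M$, chosen arbitrarily. If $S$ is oriented, label $-I_+(\pi)$ of the latter as positive and the other $-I_-(\pi)$ as negative. This is the only use of the hypothesis on the indices.

*Inserting the models.* Let $q\in\Sigma$. Take $m=2$ if $q$ is a double point and $m=1$ otherwise, and choose any holomorphic coordinates $(z,w)$ centered at $q$. Each of the germs $M$ and $\{w^m=\bar z^2\}$ has smooth coordinates $(\zeta,\eta)\in\mathbb C^2$ in which it is $\{\eta=0\}$ if $m=1$, and $\{\zeta\eta=0\}$ if $m=2$. So some germ of a diffeomorphism $\varphi$ of $(X,q)$ takes the first to the second. Using the reflection $\zeta\mapsto\bar\zeta$ if needed, we arrange that a labeled point becomes a complex point of the required sign. Using $\eta\mapsto\bar\eta$, we then arrange that $\varphi$ preserves the orientation of $X$.

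In a chart centered at $q$, the germs $\varphi(t\,\cdot)/t$ join $\varphi$ to its differential, which is joined to the identity in $GL^+(4,\mathbb R)$. The time-dependent vector field generating this path vanishes at $q$. Cut it off outside a small ball around $q$. The resulting flow is supported in that ball, fixes $q$, and ends with a map equal to $\varphi$ near $q$. Applying these flows in disjoint small balls, we obtain (2.1) at every point of $\Sigma$.

*Removing the other complex points.* After a generic small perturbation, fixed near $\pi^{-1}(\Sigma)$, there are finitely many complex points in the connected surface $S'=S\setminus\pi^{-1}(\Sigma)$. The indices of $\pi$ have not changed, and the inserted points already account for them. So the complex points in $S'$ have total index zero. If $S$ is oriented, this holds for each sign separately.

Finitely many points of $S'$ can be moved to any prescribed distinct positions by a diffeomorphism of $S'$: slide them one at a time along paths avoiding the others. If $S$ is unorientable, so is $S'$, and local orientations at the points can be prescribed as well, by first sliding a point around an orientation reversing loop. We move the complex points into small coordinate discs in this way, and take the preimages of these discs.

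If $S$ is oriented, this gives disjoint discs $D_+,D_-\subset S'$ whose interiors contain the positive and the negative complex points of $S'$, respectively. Give $D_+$ the orientation of $S$, and $D_-$ the opposite one. If $S$ is unorientable, it gives one oriented disc in $S'$ in which all complex points of $S'$ are interior and positive. Lemma 2.2 applies to each disc, and the resulting immersion is special. ∎

## 3. Construction of the Stein neighborhoods

**3.1 Theorem.** *The image $M$ of a special immersion has a regular basis of smoothly bounded, strongly pseudoconvex Stein neighborhoods.*

*Proof.* Cover $M$ by finitely many open sets $U_j\subset X$ with smooth functions $F_j\colon U_j\to\mathbb C$ such that $M\cap U_j=\{F_j=0\}$ and $dF_j$ has real rank two along $M$, except at double points. We arrange that each point of $\Sigma$ lies in only one $U_j$, and that $F_j=w^m-\bar z^2$ there. Take smooth functions $\chi_j\ge 0$, compactly supported in $U_j$, with sum $1$ near $M$. Take also a smooth function $\tau>0$ on $X$ which equals $1-|z|^2-|w|^2$ near each point of $\Sigma$. Set
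$$
\rho=\sum_j\chi_j|F_j|^2,\qquad r=\rho/\tau .
$$
In a neighborhood of $M$, both functions vanish exactly on $M$. They have three further properties.

(a) *$\rho$ is plurisubharmonic near $\Sigma$.* There
$$
\rho=|w^m|^2+|z^2|^2-2\operatorname{Re}(w^mz^2),
$$
and the last term is pluriharmonic.

(b) *$\rho$ is strongly plurisubharmonic near each point of $M\setminus\Sigma$.* At a point of $M$ other than a double point, the real Hessian of $\rho$ is
$$
H(\xi)=2\sum_j\chi_j\,|dF_j(\xi)|^2 .
$$
It is positive unless $\xi$ is tangent to $M$. The Levi form is $\frac14\bigl(H(\xi)+H(i\xi)\bigr)$, and at a totally real point $\xi$ and $i\xi$ are both tangent only if $\xi=0$.

(c) *$|\nabla r|\ge c\,r^{3/4}$ near $M$, for some $c>0$.* Since $\nabla r=\tau^{-1}\nabla\rho+O(\rho)$, it suffices to prove the same inequality for $\rho$. By compactness we may do so locally, in any smooth coordinates. Near a point which is not a double point, write $M=\{\eta=0\}$. The Hessian is positive definite in the $\eta$-directions, so Taylor's formula gives $\rho\le C|\eta|^2$ and $|\nabla\rho|\ge|\eta|/C$. This proves the inequality even with the exponent $1/2$. At a double point use the coordinates $\zeta=w+\bar z$, $\eta=w-\bar z$. Then $\rho=|\zeta\eta|^2$, and
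$$
|\nabla\rho|^2=4\rho\,(|\zeta|^2+|\eta|^2)\ge8\rho^{3/2}.
$$

*The neighborhoods.* Let $B$ be an open neighborhood of $\Sigma$ on which $\rho$ is plurisubharmonic and $-\tau$ is strongly plurisubharmonic. Choose a relatively compact open set $U\supset M$ so small that (c) holds on $\overline U$, that $r>0$ on $\overline U\setminus M$, and that the Levi form of $\rho$ is positive definite on the compact set $\overline U\setminus B$. Then there is $\epsilon_0>0$ such that $r\ge\epsilon_0$ on $\partial U$ and
$$
\rho-\epsilon\tau\ \text{ is strongly plurisubharmonic on } U\ \text{ for }\ 0<\epsilon<\epsilon_0. \tag{3.1}
$$
Indeed, (3.1) holds on $B$ for every $\epsilon>0$, and on $\overline U\setminus B$ for small $\epsilon$ by compactness. For $0<\epsilon<\epsilon_0$ put
$$
\Omega_\epsilon=\{x\in U\colon r(x)<\epsilon\}=\{x\in U\colon\rho(x)-\epsilon\tau(x)<0\}.
$$
These sets are relatively compact in $U$ and form a basis of neighborhoods of $M$. By (c), $r$ has no critical points in $U\setminus M$. So $\Omega_\epsilon$ is smoothly bounded, its closure is $\{x\in U\colon r(x)\le\epsilon\}$, and the three identities in the definition of a regular basis hold. By (3.1) the boundary is strongly pseudoconvex, and $-\log(\epsilon\tau-\rho)$ is a strongly plurisubharmonic exhaustion function on $\Omega_\epsilon$. Grauert's theorem shows that $\Omega_\epsilon$ is Stein.

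*The retraction.* For $x\in\Omega_\epsilon\setminus M$ let $\gamma_x$ be the integral curve of $-\nabla r/|\nabla r|^2$ starting at $x$. We have $r(\gamma_x(t))=r(x)-t$, so the curve exists and stays in $\Omega_\epsilon$ for $0\le t<r(x)$. For $0\le s<1$ put $R_s(x)=\gamma_x(s\,r(x))$, and let $R_s$ be the identity on $M$. By (c) the speed of $\gamma_x$ is at most $c^{-1}r^{-3/4}$. Integrating, we get
$$
\operatorname{dist}\bigl(R_s(x),R_{s'}(x)\bigr)\le\frac4c\,\bigl((1-s)\,r(x)\bigr)^{1/4},\qquad 0\le s\le s'<1 .
$$
The case $s=0$ shows that $(x,s')\mapsto R_{s'}(x)$ is continuous at the points with $x\in M$ as well. The same estimate shows that $R_s$ converges uniformly as $s\to1$. The limit $R_1$ takes values in $M$, because $r\circ R_s=(1-s)r$. Thus $(R_s)_{0\le s\le1}$ is a strong deformation retraction of $\Omega_\epsilon$ onto $M$. ∎

*Remark.* As in [F2], the neighborhoods are sublevel sets of a single plurisubharmonic function, although the proof does not use this. At the points of $M\setminus\Sigma$ the Levi form of $r$ is that of $\rho$ divided by $\tau$. Near $\Sigma$ we have $r=|F|^2/\tau$, where $F=w^m-\bar z^2$ is pluriharmonic and $-\tau$ is plurisubharmonic. The function $(F,\tau)\mapsto|F|^2/\tau$ is convex and nonincreasing in $\tau>0$. Hence $r$ is plurisubharmonic near all of $M$.

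*Proof of Theorem 1.1.* If $\pi$ does not have normal crossings, a generic small perturbation gives it this property. Such a perturbation is a regular homotopy, so it preserves the indices. Theorem 2.1 provides an arbitrarily small isotopy to a special immersion, and Theorem 3.1 provides the neighborhoods of its image. ∎
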